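\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\mfh}{\mathfrak{H}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fl}[1]{\|#1\|_{\mathrm{fl}}}
\newcommand{\tn}[1]{\|#1\|_{\mathcal{S}_1(\clh)}}
\newcommand{\tod}{\xrightarrow{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Fourth-Moment Theorem on Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Fourth-Moment Theorem of D\"uker and Zoubouloglou for multiple Wiener--It\^o integrals with values in a separable Hilbert space. It covers all five of their equivalent conditions and allows the Gaussian limit to be degenerate. One integration by parts identity shows that the moments of a real multiple integral satisfy the Gaussian recursion, up to an error controlled by a norm of its kernel. The same identity bounds this norm in terms of the fourth cumulant. The triangle inequality then carries the conclusion from coordinates to their linear combinations, and convergence of the traces carries it to the whole space. We assume neither the real-valued nor the multivariate Fourth-Moment Theorem, and we do not use Stein's method, the product formula, or diagram expansions. With one further estimate, the argument covers general chaos expansions.
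\end{abstract}

\section{Introduction}

Let $X_n=I_p(f_n)$ be real multiple Wiener--It\^o integrals of a fixed order $p\ge2$ and of unit variance. Nualart and Peccati \cite{NP05} discovered that
\begin{equation}\label{eq:classical}
X_n\tod\mathcal N(0,1)
\quad\Longleftrightarrow\quad
\EE[X_n^4]\to3
\quad\Longleftrightarrow\quad
\max_{0<r<p}\|f_n\otimes_r f_n\|\to0 .
\end{equation}
Peccati and Tudor \cite{PT05} added that a vector of multiple integrals with convergent covariance matrix is asymptotically Gaussian as soon as each of its components is.

The corresponding question for integrals with values in a separable Hilbert space $\clh$ was taken up by Bourguin and Campese \cite{BC20}, but the distance they used turned out not to metrize weak convergence \cite{BBCP}. D\"uker and Zoubouloglou \cite[Theorem 3.2]{DZ} then proved the following. If the covariance operators converge in trace-class norm, then convergence to the Gaussian limit is equivalent to convergence of the fourth moments of the coordinates in one orthonormal basis. Their proof solves a Stein equation on an abstract Wiener space and derives a bound in terms of the trace-class norm of a random operator. That operator is split into blocks, and the finite block is treated with estimates from the multivariate theory.

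Here we prove their theorem, restated as Theorem \ref{thm:main}, by computing with one real random variable at a time. Let $\fl f$ be the largest inner product of the kernel $f$ with a product $a\otimes b$ of two unit tensors of lower order. For $X=I_p(f)$, we show that
\begin{equation}\label{eq:summary}
\big|\EE[X^{k+1}]-k\,\EE[X^2]\,\EE[X^{k-1}]\big|\le C_{p,k}\,\fl f\,\|f\|^k,
\qquad
\fl f^4\le\EE[X^4]-3\,\EE[X^2]^2 .
\end{equation}
Both inequalities come from the single identity \eqref{eq:ibp}. The first says that $X$ has nearly Gaussian moments when $\fl f$ is small. The second says that the fourth-moment condition makes $\fl f$ small for each coordinate. Since $\fl\cdot$ is a norm, it is then small for each finite linear combination of coordinates. Pythagoras' theorem takes care of the remaining coordinates. Theorem \ref{thm:general} extends the argument to the results of \cite{DZ} on finite and infinite chaos expansions.

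The proof in \cite{DZ} can also be shortened by quoting the Peccati--Tudor theorem and truncating the basis, but this leaves the difficulty inside the quoted theorem. Proofs of that theorem use a time change of martingales \cite{PT05}, the product formula applied to the Malliavin covariance matrix \cite{NO08,NPbook}, criteria for asymptotic independence \cite{NR14}, or an expansion of mixed moments into diagrams \cite[Appendix B]{Jones}. The short spectral argument of \cite{ACP14} concerns a single variable and does not address contractions. Our proof has no multivariate estimate at all: the triangle inequality takes its place.

Several of the ingredients are due to others. The closest antecedent is the work of Nourdin and Nualart \cite[Sections 3 and 4]{NN10}, from which we take the idea of integrating by parts $p$ times at once. They apply it to $e^{\mathrm itX}$ and deduce real-valued normal convergence from vanishing contractions, by means of Fa\`a di Bruno's formula and a differential equation. We apply it to $X^k$, where the Leibniz rule suffices. Nourdin \cite{N11} proved \eqref{eq:classical} by the method of moments, iterating the product formula. The norm $\fl\cdot$ appears in De and Servedio \cite{DS14}. Jones \cite{Jones} uses it to bound diagrams, and both he and Assaad \cite{Assaad} identify the asymptotically Gaussian sequences with the linear space of sequences asymptotically orthogonal to products of lower order. The sum over permutations in Lemma \ref{lem:cumulant} goes back to \cite{NP05}, and the truncation in Lemma \ref{lem:lift} is classical. Our contribution is the direct derivation of the recursion in \eqref{eq:summary} and the reduction of the Hilbert space theorem to it.

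\section{Preliminaries}\label{sec:prelim}

Section \ref{subsec:notation} fixes notation, Section \ref{subsec:norm} introduces the norm $\fl\cdot$, and Section \ref{subsec:ibp} derives the integration by parts identity.

\subsection{Notation}\label{subsec:notation}

All Hilbert spaces are real and separable. For a random variable $G$ with values in one of them, put $\|G\|_k\doteq(\EE\|G\|^k)^{1/k}$. If $G$ is centered and square integrable, its covariance operator $\clt_G$ satisfies $\langle\clt_Gu,u\rangle=\EE\langle G,u\rangle^2$ and $\tr\clt_G=\EE\|G\|^2$. The trace-class norm dominates both the operator norm and the modulus of the trace. Hence $\tn{\clt_{F_n}-\clt_Z}\to0$ implies
\begin{equation}\label{eq:second}
\EE\|F_n\|^2\to\EE\|Z\|^2
\qquad\text{and}\qquad
\EE\langle F_n,u\rangle^2\to\EE\langle Z,u\rangle^2,\quad u\in\clh .
\end{equation}
Constants $C$ depend only on their subscripts and may change from line to line.

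Fix a Hilbert space $\mfh$ with orthonormal basis $\{h_j\}$. We regard elements of $\mfh^{\otimes p}$ as square-summable arrays with $p$ indices, and write $\mfh^{\odot p}$ for the symmetric ones. The $r$-th contraction of two arrays is
\[
(f\otimes_r g)(\beta,\delta)\doteq\sum_\alpha f(\alpha,\beta)\,g(\alpha,\delta),
\]
where $\alpha$ runs over $r$-tuples of indices.

\subsection{The flattening norm}\label{subsec:norm}

For $f\in\mfh^{\odot p}$, define
\[
\fl f\doteq\sup\big\{|\langle f,a\otimes b\rangle| :\ 0<r<p,\ a\in\mfh^{\otimes r},\ b\in\mfh^{\otimes(p-r)},\ \|a\|\le1,\ \|b\|\le1\big\},
\]
with $\fl f=0$ if $p=1$. As a supremum of moduli of linear functionals, $\fl\cdot$ is homogeneous and satisfies the triangle inequality. For $a,b$ as above, Cauchy--Schwarz gives
\[
\langle f,a\otimes b\rangle^2\le\|f\otimes_r a\|^2=\langle f\otimes_{p-r}f,a\otimes a\rangle\le\|f\otimes_{p-r}f\|.
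\]
Therefore, for $p\ge2$,
\begin{equation}\label{eq:fl}
\fl f^2\le\max_{0<r<p}\|f\otimes_r f\| .
\end{equation}

\subsection{Multiple integrals and integration by parts}\label{subsec:ibp}

We recall the standard definitions; see \cite[Chapter 2]{NPbook}. Let $W$ be an isonormal Gaussian process over $\mfh$, so that the $\xi_j\doteq W(h_j)$ are independent standard normal variables. Let $H_m$ be the monic Hermite polynomials. For $f\in\mfh^{\odot p}$,
\[
I_p(f)=\sum_\alpha f(\alpha)\prod_jH_{m_j(\alpha)}(\xi_j),
\]
where $m_j(\alpha)$ counts the occurrences of $j$ in the $p$-tuple $\alpha$. Integrals of different orders are orthogonal, and $\EE[I_p(f)^2]=p!\|f\|^2$. For $f\in\mfh^{\odot p}\otimes\clh$, the $\clh$-valued integral is defined by $\langle I_p(f),u\rangle=I_p(\langle f,u\rangle_\clh)$, $u\in\clh$.

The only estimate on Wiener chaos that we quote is hypercontractivity \cite[Theorem 2.7.2]{NPbook}: real integrals satisfy $\|I_p(f)\|_k\le C_{p,k}\|f\|$ for every $k\ge1$. It carries over to Hilbert space-valued integrals $G$ with coordinates $G_i$, because $\|G\|_k^2=\|\sum_iG_i^2\|_{k/2}\le\sum_i\|G_i\|_k^2$ for $k\ge2$.

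For $0\le r\le p$, the $r$-th derivative of a real integral is $D^rI_p(f)\doteq\frac{p!}{(p-r)!}I_{p-r}(f)$, where $f$ is read as an element of $\mfh^{\odot(p-r)}\otimes\mfh^{\otimes r}$. Derivatives of order $r>p$ vanish. In particular,
\begin{equation}\label{eq:hyper}
D^pI_p(f)=p!\,f,
\qquad
\|D^rI_p(f)\|_k\le C_{p,k}\|f\|,\quad r\ge0,\ k\ge1 .
\end{equation}

Let $X$ be a finite sum of real multiple integrals, $g\in\mfh^{\odot q}$, and $k\ge1$. Then
\begin{equation}\label{eq:ibp}
\EE[I_q(g)X^k]=\sum_{r_1+\dots+r_k=q}\frac{q!}{r_1!\cdots r_k!}\,
\EE\big\langle g,\,D^{r_1}X\otimes\dots\otimes D^{r_k}X\big\rangle .
\end{equation}
To see this, suppose first that all kernels have finitely many nonzero entries. Then $X$ is a polynomial in the $\xi_j$ and, since $H_m'=mH_{m-1}$, the tensor $D^rX$ is its array of $r$-th partial derivatives. The formula $\EE[H_m(\xi_j)\varphi(\xi_j)]=\EE[\varphi^{(m)}(\xi_j)]$, used in each variable, gives $\EE[I_q(g)G]=\EE\langle g,D^qG\rangle$ for every polynomial $G$. For $G=X^k$, the Leibniz rule and the symmetry of $g$ turn this into \eqref{eq:ibp}. Both sides of \eqref{eq:ibp} are continuous in the kernels by \eqref{eq:hyper} and H\"older's inequality, so the identity holds in general.

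\section{Moment recursion and Fourth-Moment Theorems}

\begin{theorem}\label{thm:recursion}
Let $p,k\ge1$, $f\in\mfh^{\odot p}$, and $X=I_p(f)$. Then
\[
\big|\EE[X^{k+1}]-k\,\EE[X^2]\,\EE[X^{k-1}]\big|\le C_{p,k}\,\fl f\,\|f\|^k .
\]
\end{theorem}

\begin{proof}
Expand $\EE[X^{k+1}]$ by \eqref{eq:ibp} with $g=f$. In $k$ of the terms, all $p$ derivatives fall on one factor. Since $\langle f,D^pX\rangle=p!\|f\|^2=\EE[X^2]$, these terms add up to $k\,\EE[X^2]\,\EE[X^{k-1}]$.

In any other term, the first nonzero $r_j$ satisfies $0<r_j<p$. Cutting the tensor product after its $j$-th factor writes it as $a\otimes b$ with $a\in\mfh^{\otimes r_j}$ and $b\in\mfh^{\otimes(p-r_j)}$. The definition of $\fl f$, H\"older's inequality, and \eqref{eq:hyper} now give
\[
\EE\big|\langle f,D^{r_1}X\otimes\dots\otimes D^{r_k}X\rangle\big|
\le\fl f\;\EE\prod_{l=1}^k\|D^{r_l}X\|
\le C_{p,k}\,\fl f\,\|f\|^k. \qedhere
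\]
\end{proof}

\begin{corollary}\label{cor:clt}
Let $X_n=I_p(f_n)$ with $f_n\in\mfh^{\odot p}$. If $\EE[X_n^2]\to\sigma^2\in[0,\infty)$ and $\fl{f_n}\to0$, then $X_n\tod\mathcal N(0,\sigma^2)$.
\end{corollary}

\begin{proof}
The norms $\|f_n\|$ are bounded. By Theorem \ref{thm:recursion} and induction on $k$, the limits $\mu_k=\lim_n\EE[X_n^k]$ exist and satisfy $\mu_0=1$, $\mu_1=0$, and $\mu_{k+1}=k\sigma^2\mu_{k-1}$. These are the moments of $\mathcal N(0,\sigma^2)$. This law is determined by its moments, so their convergence implies convergence in distribution \cite[Theorem 30.2]{Bil95}.
\end{proof}

\subsection{The case of a single chaos}

We can now prove Theorem 3.2 of \cite{DZ}. The proof calls on two short lemmas, which are proved in Section \ref{sec:aux}.

\begin{theorem}[Fourth-Moment Theorem on Hilbert spaces]\label{thm:main}
Fix $p\ge2$ and let $F_n=I_p(f_n)$ with $f_n\in\mfh^{\odot p}\otimes\clh$. Assume that $\tn{\clt_{F_n}-\clt_Z}\to0$ for a centered, possibly degenerate, Gaussian element $Z$ of $\clh$. Then the five conditions below are equivalent.
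\begin{enumerate}[label=(\roman*)]
\item\label{i} $F_n\tod Z$ in $\clh$.
\item\label{ii} In every orthonormal basis $\{e_i\}$ of $\clh$, $\EE\langle F_n,e_i\rangle^4\to\EE\langle Z,e_i\rangle^4$ for each $i$.
\item\label{iii} $\EE\prod_{j=1}^4\langle F_n,u_j\rangle\to\EE\prod_{j=1}^4\langle Z,u_j\rangle$ for all $u_1,\dots,u_4\in\clh$.
\item\label{iv} In some orthonormal basis $\{e_i\}$ of $\clh$, $\EE\langle F_n,e_i\rangle^4\to\EE\langle Z,e_i\rangle^4$ for each $i$.
\item\label{v} In some orthonormal basis $\{e_i\}$ of $\clh$, the kernels $f_{n,i}\doteq\langle f_n,e_i\rangle_\clh$ satisfy $\|f_{n,i}\otimes_rf_{n,i}\|\to0$ for each $i$ and each $0<r<p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \ref{iii} implies \ref{ii}, and \ref{ii} implies \ref{iv}.

\smallskip
\textit{\ref{i} implies \ref{iii}:} By the continuous mapping theorem, $\prod_j\langle F_n,u_j\rangle\tod\prod_j\langle Z,u_j\rangle$. The $L^2$ norm of the left side is at most $\prod_j\|\langle F_n,u_j\rangle\|_8$, which is bounded in $n$ by hypercontractivity and \eqref{eq:second}. The products are thus uniformly integrable, and their expectations converge.

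\smallskip
\textit{\ref{iv} implies \ref{v}:} By Lemma \ref{lem:cumulant}, \eqref{eq:second}, and the normality of $\langle Z,e_i\rangle$,
\[
\sum_{r=1}^{p-1}\|f_{n,i}\otimes_rf_{n,i}\|^2
\le\EE\langle F_n,e_i\rangle^4-3\big(\EE\langle F_n,e_i\rangle^2\big)^2\to0 .
\]

\textit{\ref{v} implies \ref{i}:} Let $u=\sum_{i\le m}c_ie_i$. Then $\langle F_n,u\rangle=I_p(\sum_{i\le m}c_if_{n,i})$, and by \eqref{eq:fl},
\[
\Big\|\sum_{i\le m}c_if_{n,i}\Big\|_{\mathrm{fl}}\le\sum_{i\le m}|c_i|\,\fl{f_{n,i}}\to0 .
\]
Corollary \ref{cor:clt} and \eqref{eq:second} give $\langle F_n,u\rangle\tod\langle Z,u\rangle$. Lemma \ref{lem:lift} then gives $F_n\tod Z$.
\end{proof}

\begin{remark}
Taking $\clh=\mathbb R$ proves \eqref{eq:classical}, and taking $\clh=\mathbb R^d$ proves the Peccati--Tudor theorem for components of equal order. The argument is qualitative, as is Theorem \ref{thm:main}. It bypasses the bounds on the $d_2$-distance in \cite[Theorems 3.1 and 3.5]{DZ} and does not reprove them.
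\end{remark}

\subsection{The case of a general chaos expansion}

This subsection is not needed for Theorem \ref{thm:main}. It shows that mixing different orders adds only one kind of term to the recursion.

\begin{theorem}\label{thm:general}
Let $F_n=\sum_{p\ge1}I_p(f_{n,p})\in L^2(\Omega;\clh)$, and assume that $\tn{\clt_{F_n}-\clt_Z}\to0$ for a centered Gaussian element $Z$ of $\clh$. Fix an orthonormal basis $\{e_i\}$ and put $f_{n,p,i}\doteq\langle f_{n,p},e_i\rangle_\clh$. Suppose that, for each $i$,
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\|f_{n,p,i}\otimes_rf_{n,p,i}\|\to0$ as $n\to\infty$, whenever $0<r<p$;
\item\label{b} $\sup_n\sum_{p>N}p!\|f_{n,p,i}\|^2\to0$ as $N\to\infty$.
\end{enumerate}
Then $F_n\tod Z$.
\end{theorem}

\begin{proof}
We first claim that a real sum $X=\sum_{p=1}^NI_p(g_p)$, with $\varepsilon\doteq\max_p\fl{g_p}$, satisfies
\begin{equation}\label{eq:mixed}
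\big|\EE[X^{k+1}]-k\,\EE[X^2]\,\EE[X^{k-1}]\big|\le C_{N,k}\,\varepsilon\,\|X\|_2^k .
\end{equation}
Expand $\EE[I_p(g_p)X^k]$ by \eqref{eq:ibp}. Since $\|g_q\|\le\|X\|_2$ for all $q$, the terms with at least two differentiated factors are bounded by $C_{N,k}\,\varepsilon\|X\|_2^k$, as in Theorem \ref{thm:recursion}. The other terms add up to $k\,\EE[X^{k-1}\langle g_p,D^pX\rangle]$, where
\[
\langle g_p,D^pX\rangle=p!\|g_p\|^2+\sum_{q=p+1}^N\frac{q!}{(q-p)!}\,I_{q-p}(g_q\otimes_pg_p).
\]
For $q>p$, we have $\|g_q\otimes_pg_p\|=\sup_{\|b\|\le1}\langle g_q,g_p\otimes b\rangle\le\varepsilon\|g_p\|$. By Cauchy--Schwarz and hypercontractivity, the sum over $q$ therefore also contributes at most $C_{N,k}\,\varepsilon\|X\|_2^k$. Summing over $p$ proves \eqref{eq:mixed}.

Now let $u$ be a finite linear combination of the $e_i$, and put $X_n=\langle F_n,u\rangle$ and $\sigma^2=\EE\langle Z,u\rangle^2$. Let $X_{n,N}$ be the sum of the first $N$ chaos components of $X_n$, and let $\sigma_{n,N}^2$ be its variance. Fix $N$. By \ref{a}, \eqref{eq:fl}, and the triangle inequality, the kernels of $X_{n,N}$ tend to zero in $\fl\cdot$. In view of \eqref{eq:mixed}, the proof of Corollary \ref{cor:clt} applies to $X_{n,N}$ along every subsequence on which $\sigma_{n,N}^2$ converges. These variances are bounded, so
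\[
\EE e^{\mathrm itX_{n,N}}-e^{-t^2\sigma_{n,N}^2/2}\to0,\qquad t\in\mathbb R .
\]
Put $\tau_N=\sup_n\|X_n-X_{n,N}\|_2$. Since $0\le\EE[X_n^2]-\sigma_{n,N}^2\le\tau_N^2$ and $\EE[X_n^2]\to\sigma^2$,
\[
\limsup_{n\to\infty}\big|\EE e^{\mathrm itX_n}-e^{-t^2\sigma^2/2}\big|\le|t|\,\tau_N+\tfrac12t^2\tau_N^2 .
\]
By \ref{b}, $\tau_N\to0$ as $N\to\infty$. Hence $X_n\tod\langle Z,u\rangle$, and Lemma \ref{lem:lift} completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{thm:general} yields the other qualitative results of \cite[Section 3]{DZ}.
\begin{enumerate}
\item For expansions of bounded length, \ref{b} is automatic. This is their Theorem 3.3.
\item Their Theorem 3.4 assumes \ref{a} and the stronger tail condition $\sup_n\sum_{p>N}p!\|f_{n,p}\|^2\to0$. It also assumes that $\clt_{I_p(f_{n,p})}\to\clt_{Z_p}$ in trace-class norm for each $p$, where $\clt_Z=\sum_p\clt_{Z_p}$ has finite trace. Our covariance hypothesis follows by letting $n\to\infty$ and then $N\to\infty$ in
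\[
\tn{\clt_{F_n}-\clt_Z}\le\sum_{p\le N}\tn{\clt_{I_p(f_{n,p})}-\clt_{Z_p}}+\sum_{p>N}\big(p!\|f_{n,p}\|^2+\tr\clt_{Z_p}\big).
\]
\item Their Theorem 3.6 is the equivalence of \ref{i}, \ref{iv}, and \ref{v} for vectors in $\clh^K$ whose components have fixed, possibly different, orders. Use the basis of $\clh^K$ obtained by placing one $e_i$ in one of the $K$ slots. Every coordinate is then a single multiple integral, so the arguments leading from \ref{i} to \ref{iv} to \ref{v} are unchanged. Theorem \ref{thm:general} leads back to \ref{i}.
\end{enumerate}
\end{remark}

\section{Auxiliary lemmas}\label{sec:aux}

The first lemma is a weak form of an identity of Nualart and Peccati \cite{NP05}; see also \cite[(5.2.6)]{NPbook}. As only an inequality is required, we can ignore the intermediate chaos components of $X^2$ and avoid the product formula.

\begin{lemma}\label{lem:cumulant}
If $f\in\mfh^{\odot p}$ and $X=I_p(f)$, then $\sum_{r=1}^{p-1}\|f\otimes_rf\|^2\le\EE[X^4]-3\,\EE[X^2]^2$.
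\end{lemma}

\begin{proof}
Let $g=\frac1{(2p)!}\sum_\pi\pi(f\otimes f)$ be the symmetrization of $f\otimes f$, where $\pi$ runs over the permutations of the $2p$ indices, and let $Y=I_{2p}(g)$. In \eqref{eq:ibp} with $q=2p$ and $k=2$, only the term $r_1=r_2=p$ survives. Thus
\[
\EE[YX^2]=(2p)!\,\langle g,f\otimes f\rangle=(2p)!\,\|g\|^2=\EE[Y^2].
\]
Since $Y$ is centered, $0\le\Var(X^2-Y)=\Var(X^2)-\EE[Y^2]$. In other words,
\begin{equation}\label{eq:perm}
\EE[X^4]-\EE[X^2]^2\ge\sum_\pi\langle\pi(f\otimes f),f\otimes f\rangle .
\end{equation}
Suppose that $\pi$ moves exactly $r$ indices from the first copy of $f$ to the second, and hence $r$ indices from the second to the first. Call these $r$-tuples $\alpha$ and $\gamma$. By the symmetry of $f$, the corresponding term of \eqref{eq:perm} is
\[
\sum_{\alpha,\beta,\gamma,\delta}f(\gamma,\beta)f(\alpha,\delta)\,f(\alpha,\beta)f(\gamma,\delta)
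=\sum_{\beta,\delta}\Big(\sum_\alpha f(\alpha,\beta)f(\alpha,\delta)\Big)^2
=\|f\otimes_rf\|^2\ge0 .
\]
The values $r=0$ and $r=p$ each occur for $p!^2$ permutations, and together contribute $2\,p!^2\|f\|^4=2\,\EE[X^2]^2$. Every $0<r<p$ occurs at least once.
\end{proof}

The second lemma is the usual approximation by finite-dimensional projections; compare \cite[Theorem 3.2]{Bil99}.

\begin{lemma}\label{lem:lift}
Let $F_n,Z$ be square-integrable $\clh$-valued random variables satisfying \eqref{eq:second}, and let $\{e_i\}$ be an orthonormal basis of $\clh$. If $\langle F_n,u\rangle\tod\langle Z,u\rangle$ for every finite linear combination $u$ of the $e_i$, then $F_n\tod Z$.
\end{lemma}

\begin{proof}
Let $P_m$ be the orthogonal projection onto the span of $e_1,\dots,e_m$. By the Cram\'er--Wold device, $P_mF_n\tod P_mZ$. By Pythagoras' theorem and \eqref{eq:second},
\[
\EE\|F_n-P_mF_n\|^2=\EE\|F_n\|^2-\sum_{i\le m}\EE\langle F_n,e_i\rangle^2\to\EE\|Z-P_mZ\|^2 .
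\]
Consequently, every bounded $1$-Lipschitz function $h:\clh\to\mathbb R$ satisfies
\[
\limsup_{n\to\infty}|\EE h(F_n)-\EE h(Z)|\le2\,\|Z-P_mZ\|_2 .
\]
The right side tends to zero as $m\to\infty$. By the portmanteau theorem, convergence of the expectations for all such $h$ gives $F_n\tod Z$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Assaad}
O.~J. Assaad. Weak limits of multiple Wiener integrals: representation, extraction, and realization. arXiv:2608.12492 (2026).

\bibitem{ACP14}
E.~Azmoodeh, S.~Campese, and G.~Poly. Fourth moment theorems for Markov diffusion generators. \emph{J. Funct. Anal.} 266 (2014), 2341--2359.

\bibitem{BBCP}
F.~Bassetti, S.~Bourguin, S.~Campese, and G.~Peccati. A caveat on metrizing convergence in distribution on Hilbert spaces. \emph{Statist. Probab. Lett.} 233 (2026), 110671.

\bibitem{Bil95}
P.~Billingsley. \emph{Probability and Measure}, 3rd ed. Wiley, 1995.

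\bibitem{Bil99}
P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{BC20}
S.~Bourguin and S.~Campese. Approximation of Hilbert-valued Gaussians on Dirichlet structures. \emph{Electron. J. Probab.} 25 (2020), no.~150, 1--30.

\bibitem{DS14}
A.~De and R.~A. Servedio. Efficient deterministic approximate counting for low-degree polynomial threshold functions. In \emph{Proc. 46th ACM Symposium on Theory of Computing} (2014), 832--841.

\bibitem{DZ}
M.-C. D\"uker and P.~Zoubouloglou. The Fourth-Moment Theorem on Hilbert spaces. arXiv:2509.20342 (2025).

\bibitem{Jones}
C.~Jones. Regularity lemma for Gaussian polynomials. arXiv:2610.16180 (2026).

\bibitem{N11}
I.~Nourdin. Yet another proof of the Nualart--Peccati criterion. \emph{Electron. Commun. Probab.} 16 (2011), 467--481.

\bibitem{NN10}
I.~Nourdin and D.~Nualart. Central limit theorems for multiple Skorokhod integrals. \emph{J. Theoret. Probab.} 23 (2010), 39--64. arXiv:0707.3448.

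\bibitem{NPbook}
I.~Nourdin and G.~Peccati. \emph{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge University Press, 2012.

\bibitem{NR14}
I.~Nourdin and J.~Rosi\'nski. Asymptotic independence of multiple Wiener--It\^o integrals and the resulting limit laws. \emph{Ann. Probab.} 42 (2014), 497--526.

\bibitem{NO08}
D.~Nualart and S.~Ortiz-Latorre. Central limit theorems for multiple stochastic integrals and Malliavin calculus. \emph{Stochastic Process. Appl.} 118 (2008), 614--628.

\bibitem{NP05}
D.~Nualart and G.~Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33 (2005), 177--193.

\bibitem{PT05}
G.~Peccati and C.~A. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. In \emph{S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in Math. 1857, Springer, 2005, 247--262.

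\end{thebibliography}

\end{document}
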